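\documentclass[12pt]{amsart}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=violet]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathfrak{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Esq}{\mathfrak{E}}
\newcommand{\Msq}{\mathfrak{M}}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Ext}{Ext}
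\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Grandis exactness via uniqueness of nullhomotopies]{Grandis exactness for 2-categories via uniqueness of nullhomotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 2-category is Grandis exact, relative to some 2-ideal, precisely when it has a $(1,1)$-proper factorization system whose 2-quotients and 2-subobjects are biequivalent over it. This is a theorem of E.~Caviglia, Z.~Janelidze and L.~Mesiti. In this paper we give a shorter, self-contained proof. We show that each of the two conditions forces nullhomotopies to be unique. As a result, 2-kernels are pseudomonic, the two implications can be proved as in dimension 1, and all coherence conditions hold automatically. It also follows that one of the axioms of Grandis 2-exactness is redundant.
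\end{abstract}

\maketitle

\section{Introduction}

Kernels and cokernels put the quotients of an object of an abelian category in correspondence with its subobjects. The exact categories of M.~Grandis \cite{Gra13} retain this correspondence in a setting where an ideal of null morphisms replaces the zero object. Z.~Janelidze and T.~Weighill \cite{JW16} proved that the correspondence, expressed as an isomorphism between a fibration and an opfibration, characterizes these categories.

Exactness in dimension 2 was studied by M.~Dupont \cite{Dup08} and H.~Nakaoka \cite{Nak08} for categories enriched in pointed groupoids. For arbitrary 2-categories, E.~Caviglia, Z.~Janelidze and L.~Mesiti introduced 2-ideals and extended the fibrational characterization to dimension 2 \cite[Theorem~3.4]{CJM}. To our knowledge, theirs is the only proof of this theorem. Much of its length is due to the fact that a 2-kernel $k$ of $f$ comes with a \emph{nullhomotopy}, an isomorphism from $fk$ to a null morphism, and every construction must be shown compatible with these isomorphisms. The proof also produces two 2-ideals, and needs a theory of equivalences of 2-ideals to compare them.

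Such compatibilities are automatic in a 2-category with a strong bizero object, because nullhomotopies are then unique. This is exploited by the same authors with \"U.~Reimaa \cite{CJMR}, and by Caviglia and Mesiti with T.~Van~der~Linden \cite{CMV}. The theorem, however, assumes no bizero object, and it applies to 2-categories whose bizero object is not strong (Example~\ref{example}).

In this paper we show that uniqueness of nullhomotopies need not be assumed, since each of the two conditions of the theorem forces it (Propositions~\ref{rigidone} and~\ref{rigidtwo}). The reason is the same on both sides. Factorization reduces the question to the identity of an object $Q$. There is a morphism $c$ out of $Q$ with exactly one nullhomotopy, and if $1_Q$ has a nullhomotopy then $c$ has a retraction, so that the nullhomotopies of $1_Q$ inject into those of $c$. Once uniqueness is known, a 2-kernel of $f$ is just a pseudomonic morphism through which a 2-cell $x$ factors exactly when $fx$ is isomorphic to a null 2-cell. Each implication of the theorem (Theorem~\ref{main} below) then comes down to a few chains of equivalent conditions. We use the definitions of \cite{CJM}, which we recall, and none of its results.

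\section{2-ideals, nullhomotopies, rigidity}

In this section we recall 2-ideals and 2-kernels, and we isolate the 2-ideals for which nullhomotopies are unique. We describe their 2-kernels, and then prove that the 2-ideals occurring in the theorem are of this kind.

Throughout, $\LL$ is a 2-category. Juxtaposition denotes horizontal composition and a dot denotes vertical composition. We identify a morphism with its identity 2-cell, and call the arrows of $\LL(A,B)$ \emph{cells} from $A$ to $B$. A statement about cells thus covers morphisms and 2-cells at once. Duality reverses morphisms but not 2-cells.

\begin{definition}
Let $P\colon\X\to\Y$ be a functor. Arrows $y,y'$ of $\Y$ are \emph{isomorphic} if $y'=\xi_1\cdot y\cdot\xi_0^{-1}$ for some isomorphisms $\xi_0,\xi_1$. The \emph{image} of $P$ consists of the objects and arrows isomorphic to values of $P$. The \emph{fibre} of $P$ at an object $Y$ is the set of isomorphism classes of pairs $(X,\ \xi\colon Y\cong PX)$. The functor $P$ is \emph{pseudomonic} if it is faithful and every isomorphism $PX\cong PX'$ is the value of $P$ on an isomorphism $X\cong X'$. Equivalently, $P$ is faithful and each fibre has at most one element.
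\end{definition}

\begin{lemma}\label{functors}
Let $F\colon\X'\to\X$ and $P\colon\X\to\Y$ be functors.
\begin{enumerate}
\item[(a)] If $P$ is pseudomonic, every arrow $PX\to PX'$ in its image is $P\mu$ for a unique $\mu\colon X\to X'$. The image is then a subcategory containing all isomorphisms between its objects, and $P$ is an equivalence onto it.
\item[(b)] If $F$ is an equivalence, then $P$ and $PF$ have the same image, and their fibres are in bijection. Conversely, if $P$ and $PF$ are pseudomonic and have the same image, then $F$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
An arrow as in (a) has the form $\xi_1\cdot P\mu_0\cdot\xi_0^{-1}$. The isomorphisms $\xi_0$ and $\xi_1$ connect values of $P$, so they lift along $P$. This gives $\mu$, which is unique by faithfulness. The rest of (a) follows because each object of the image is isomorphic to some $PX$. The first part of (b) is immediate. In the second, $P$ and $PF$ are equivalences onto the same category, by (a).
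\end{proof}

A morphism $k\colon K\to A$ of $\LL$ is \emph{faithful}, or \emph{pseudomonic}, if all the functors $k\circ-\colon\LL(Z,K)\to\LL(Z,A)$ are so. A cell $x$ \emph{factors through} $k$ if it lies in the image of this functor, that is, if $x\cong ky$ for some cell $y$. We write $\Lift(z,k)$ for the fibre at a morphism $z\colon Z\to A$. Using $-\circ c$ instead, we get \emph{cofaithful} and \emph{pseudoepic} morphisms $c$, cells that \emph{extend along} $c$, and sets $\Ext(z,c)$.

If two pseudomonic morphisms factor through each other, say $k\cong k'j$ and $k'\cong kj'$, then $j'j\cong1$ and $jj'\cong1$. So they differ by an equivalence.

\begin{definition}[{\cite[Definition~2.2]{CJM}}]
A \emph{2-ideal} $\N$ in $\LL$ consists of a normal pseudofunctor $N\colon\LL^{\mathrm{op}}\times\LL\to\mathbf{Cat}$ and a pseudonatural transformation $\nu\colon N\To\Hom$ whose components are faithful and injective on objects.
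\end{definition}

We regard $N(A,B)$ as a subcategory of $\LL(A,B)$. Its objects, arrows and isomorphisms are the \emph{null morphisms}, \emph{null 2-cells} and \emph{null isomorphisms} (the last are the invertible null 2-cells of \cite{CJM}). Write $[bna]$ for $N(a,b)(n)$. Pseudonaturality provides invertible 2-cells $\nu\colon bna\To[bna]$, which are identities when $a$ and $b$ are, and has the following two consequences.
\begin{enumerate}
\item[(N1)] For a null 2-cell $\mu$ and cells $a,b$, the 2-cell $\nu\cdot(b\mu a)\cdot\nu^{-1}$ is null, being the result of the action of $N$. It is a null isomorphism if $\mu$ is one and $a,b$ are invertible 2-cells.
\item[(N2)] The 2-cell $\nu\cdot(b'\nu a')\cdot\nu^{-1}\colon[b'bnaa']\To[b'[bna]a']$ is a null isomorphism, being a composition constraint of $N$.
\end{enumerate}

For a morphism $f\colon A\to B$, let $\Theta(f)$ be the fibre at $f$ of the inclusion of $N(A,B)$ in $\LL(A,B)$. Its elements, the \emph{nullhomotopies} of $f$, are the invertible 2-cells $\theta\colon f\To n$ with $n$ null, taken up to composition with null isomorphisms. For morphisms $a$ and $b$, let $b\ast\theta\ast a\in\Theta(bfa)$ be the class of $\nu\cdot(b\theta a)$. This action is well defined by (N1), associative by (N2), and unital. An invertible 2-cell $\varphi\colon f\To f'$ induces a bijection $\varphi_\sharp\colon\Theta(f)\to\Theta(f')$, given by $\theta\mapsto\theta\cdot\varphi^{-1}$. For invertible $\sigma\colon a\To a'$ and $\tau\colon b\To b'$ we have
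\begin{equation}\label{transport}
(\tau f\sigma)_\sharp(b\ast\theta\ast a)=b'\ast\theta\ast a'.
\end{equation}
Indeed, by interchange, the two representatives differ by $\nu\cdot(\tau n\sigma)\cdot\nu^{-1}$, which is a null isomorphism by (N1).

In this notation, Definitions~2.10, 2.19 and~2.20 of \cite{CJM} read as follows.

\begin{definition}
A \emph{2-kernel} of $f\colon A\to B$ is a morphism $k\colon K\to A$ with an invertible \emph{structure 2-cell} $\alpha\colon fk\To n$, where $n$ is null, such that:
\begin{enumerate}
\item[(K1)] for all $z\colon Z\to A$ and $\beta\in\Theta(fz)$, there are $u\colon Z\to K$ and an invertible $\gamma\colon z\To ku$ with $(f\gamma)_\sharp\beta=\alpha\ast u$;
\item[(K2)] if $\lambda\colon ku\To kv$ is such that $\nu\cdot(\alpha v)\cdot(f\lambda)\cdot(\alpha u)^{-1}\cdot\nu^{-1}$ is null, then $\lambda=k\mu$ for a unique $\mu\colon u\To v$.
\end{enumerate}
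A morphism $k$ \emph{reflects null morphisms} if all the maps $k\ast-\colon\Theta(s)\to\Theta(ks)$ are surjective. It \emph{reflects null 2-cells} if a 2-cell $\mu$ between null morphisms is null whenever $\nu\cdot(k\mu)\cdot\nu^{-1}$ is. The dual notions are \emph{2-cokernel} and \emph{coreflection}. When all 2-kernels and 2-cokernels exist, $\N$ is \emph{closed} if 2-kernels reflect, and 2-cokernels coreflect, both null morphisms and null 2-cells.
\end{definition}

If $k$ reflects null 2-cells then $k\ast-$ is injective: when $k\ast\theta=k\ast\theta'$, apply the definition to $\theta'\cdot\theta^{-1}$ and to its inverse. So for a closed 2-ideal, a 2-kernel $m$ and a 2-cokernel $e$, we have bijections
\begin{equation}\label{closed}
m\ast-\colon\Theta(s)\cong\Theta(ms),\qquad -\ast e\colon\Theta(t)\cong\Theta(te).
\end{equation}

\begin{definition}
A 2-ideal is \emph{rigid} if every morphism has at most one nullhomotopy, that is, if the inclusions of $N(A,B)$ in $\LL(A,B)$ are pseudomonic. A cell is \emph{negligible} if it is isomorphic to a null 2-cell.
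\end{definition}

By (N1), a horizontal composite of cells is negligible as soon as one factor is. For a rigid 2-ideal, Lemma~\ref{functors}(a) shows that a 2-cell between null morphisms is null precisely when it is negligible. This removes the structure 2-cells from the theory.

\begin{proposition}\label{dictionary}
Let $\N$ be a rigid 2-ideal.
\begin{enumerate}
\item[(a)] A morphism $k$ is a 2-kernel of $f$ if and only if it is pseudomonic and, for all cells $x$,
\[x\text{ factors through }k\iff fx\text{ is negligible}.\]
Any invertible 2-cell from $fk$ to a null morphism is then a structure 2-cell.
\item[(b)] A morphism $k$ reflects null morphisms and null 2-cells if and only if every cell $x$ with $kx$ negligible is itself negligible.
\item[(c)] If $k$ is a 2-kernel and $c$ is a 2-cokernel of $k$, then $k$ is a 2-kernel of $c$, with the same structure 2-cell.
\end{enumerate}
The dual statements hold as well.
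\end{proposition}

\begin{proof}
We prove (a). By rigidity the equation in (K1) always holds, and the hypothesis of (K2) says that $f\lambda$ is negligible. Neither condition involves $\alpha$ any longer. If $k$ has the stated properties, then $fk$ is negligible, (K1) is clear, and (K2) follows from Lemma~\ref{functors}(a).

Conversely, let $k$ be a 2-kernel. All cells $fky$ are negligible, which gives the implication from left to right and, by the uniqueness in (K2), faithfulness of $k$. If $\lambda\colon ku\To kv$ is invertible, then $f\lambda$ and $f\lambda^{-1}$ are isomorphic to the negligible cell $fku$. So $\lambda$ and $\lambda^{-1}$ lift along $k$, to mutually inverse 2-cells by faithfulness, and $k$ is pseudomonic. If $fx$ is negligible, then (K1), applied to the source and the target of $x$, makes $x$ isomorphic to some $\lambda\colon ku\To kv$. This factors through $k$ by (K2).

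For (b), rigidity turns the two reflection properties into the stated condition for morphisms $x$, and for 2-cells $x$ between null morphisms, respectively. These two cases imply the general one: if $kx$ is negligible, the first makes $x$ isomorphic to a 2-cell between null morphisms, and the second then applies.

For (c), let $k$ be a 2-kernel of $f$. By the dual of (a), $f$ extends along $c$. So if $cx$ is negligible then $fx$ is negligible, and $x$ factors through $k$. The converse holds because $ck$ is negligible. Now apply (a).
\end{proof}

We now give the first of the two uniqueness results.

\begin{proposition}\label{rigidone}
Let $\N$ be a closed 2-ideal such that every morphism is isomorphic to a 2-cokernel followed by a 2-kernel. Then $\N$ is rigid.
\end{proposition}

\begin{proof}
If $f$ has such a factorization through an object $Q$, then $\Theta(f)\cong\Theta(1_Q)$ by \eqref{closed}. So it suffices to show that $\Theta(1_Q)$ has at most one element, for every $Q$.

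We first find a morphism out of $Q$ with exactly one nullhomotopy. Choose an invertible $\varphi\colon me\To1_Q$, where $e$ is a 2-cokernel and $m$ is a 2-kernel, say of $g$ with structure 2-cell $\alpha$. Put $\theta=(g\varphi)_\sharp(\alpha\ast e)\in\Theta(g)$. By \eqref{transport} we also have $\theta=(g\varphi)_\sharp(\theta\ast me)$. Hence $(\theta\ast m)\ast e=\alpha\ast e$, and $\theta\ast m=\alpha$ by \eqref{closed}. Given any $\theta'\in\Theta(g)$, condition (K1) for $z=1_Q$ provides $u$ and an invertible $\gamma\colon1_Q\To mu$ with
\[(g\gamma)_\sharp\theta'=\alpha\ast u=\theta\ast mu=(g\gamma)_\sharp\theta,\]
where the last step is \eqref{transport}. Thus $\Theta(g)=\{\theta\}$.

Next write $g\cong m'c$, where $m'$ is a 2-kernel and $c$ is a 2-cokernel, say of $a$. By \eqref{closed}, $\Theta(c)$ is a singleton too. If $\Theta(1_Q)$ is nonempty then so is $\Theta(a)$, and the dual of (K1), for $z=1_Q$, gives $r$ and an invertible $\rho\colon rc\To1_Q$. By \eqref{transport}, every $\omega\in\Theta(1_Q)$ equals $\rho_\sharp(r\ast(c\ast\omega))$. This does not depend on $\omega$, since $c\ast\omega\in\Theta(c)$.
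\end{proof}

\section{The characterization of Grandis exact 2-categories}

In this section we prove the second uniqueness result, and then the theorem. Both rest on a description of the hom-categories of the \emph{pseudo arrow 2-category} of $\LL$.

The objects of this 2-category are the morphisms of $\LL$. For $x\colon X\to A$ and $y\colon Y\to B$, the hom-category $\Sq(x,y)$ has as objects the \emph{squares} $(u,h,\varphi)$, where $u\colon X\to Y$, $h\colon A\to B$ and $\varphi\colon hx\To yu$ is invertible. An arrow $(u,h,\varphi)\to(u',h',\varphi')$ is a pair of 2-cells $\sigma\colon u\To u'$ and $\tau\colon h\To h'$ with
\begin{equation}\label{square}
(y\sigma)\cdot\varphi=\varphi'\cdot(\tau x).
\end{equation}
Squares compose by pasting. The first and second components define 2-functors $\dom$ and $\cod$ to $\LL$.

\begin{lemma}\label{squares}
The fibre at $h$ of $\cod\colon\Sq(x,y)\to\LL(A,B)$ is in bijection with $\Lift(hx,y)$. The image consists of the cells $\tau$ such that $\tau x$ factors through $y$, and each object of the image is a value of $\cod$. This functor is pseudomonic if $y$ is.

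Dually, $\dom\colon\Sq(x,y)\to\LL(X,Y)$ has fibre $\Ext(yu,x)$ at $u$, its image consists of the cells $\sigma$ such that $y\sigma$ extends along $x$, and it is pseudomonic if $x$ is pseudoepic.
\end{lemma}

\begin{proof}
A pair $((u,h',\varphi),\ \xi\colon h\cong h')$ is isomorphic to $((u,h,\varphi\cdot\xi x),1_h)$. By \eqref{square}, isomorphisms between pairs of the latter kind are the isomorphisms between pairs $(u,\ hx\cong yu)$. This gives the fibre, and the claim on objects of the image. Equation \eqref{square} says that $\varphi$ and $\varphi'$ make $\tau x$ isomorphic to $y\sigma$, which gives the image. It also determines $y\sigma$ from $\tau$, so $\cod$ is faithful if $y$ is.
\end{proof}

\begin{definition}[\cite{DV03}]
A morphism $e$ is \emph{orthogonal} to $m$ if the functor
\[D\colon\LL(\cod e,\dom m)\to\Sq(e,m),\qquad d\mapsto(de,md,1),\]
is an equivalence. A \emph{factorization system} on $\LL$ is a pair $(\E,\M)$ of classes of morphisms such that:
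\begin{itemize}
\item[-] both classes are closed under isomorphism, $\M$ under precomposition with equivalences, and $\E$ under postcomposition with equivalences;
\item[-] every morphism is isomorphic to some $me$ with $e\in\E$ and $m\in\M$;
\item[-] every $e\in\E$ is orthogonal to every $m\in\M$.
\end{itemize}
It is \emph{$(1,1)$-proper} if the members of $\E$ are cofaithful and those of $\M$ are faithful.
\end{definition}

Identities lie in both classes. Indeed, an invertible $\varphi\colon me\To1$ gives an isomorphism $(e\varphi,\varphi m)\colon D(em)\cong D(1)$, so $em\cong1$ and $e,m$ are mutually inverse equivalences.

\begin{lemma}\label{orthogonal}
If $e$ is orthogonal to $m$, then
\[\Lift(t,m)\cong\Lift(te,m)\quad\text{and}\quad\Ext(s,e)\cong\Ext(ms,e)\]
for morphisms $t$ and $s$. Moreover, a cell $t$ factors through $m$ if and only if $te$ does, and a cell $s$ extends along $e$ if and only if $ms$ does.

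Conversely, if $m$ is pseudomonic, and a cell $t$ factors through $m$ exactly when $te$ does, then $e$ is orthogonal to $m$.
\end{lemma}

\begin{proof}
We have $\cod\circ D=m\circ-$ and $\dom\circ D=-\circ e$. Apply Lemmas~\ref{functors}(b) and~\ref{squares}.
\end{proof}

Given a factorization system, let $\Esq$ and $\Msq$ be the full sub-2-categories of the pseudo arrow 2-category on $\E$ and on $\M$. In \cite{CJM}, the projections $\dom\colon\Esq\to\LL$ and $\cod\colon\Msq\to\LL$ are called the \emph{weak 2-fibration of 2-quotients} and the \emph{weak 2-opfibration of 2-subobjects}. We shall not need the lifting properties behind these names. A \emph{biequivalence over $\LL$} between them consists of pseudofunctors $K\colon\Esq\to\Msq$ and $C\colon\Msq\to\Esq$ that commute with the projections, and pseudonatural equivalences $\eta\colon\Id\To KC$ and $\varepsilon\colon CK\To\Id$ that lie over identities.

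Suppose that such a biequivalence is given, and let $m\in\M$ and $e\in\E$. Applying $C$ and composing with $\varepsilon_e$ is an equivalence $\Sq(m,Ke)\to\Sq(Cm,e)$ that commutes with the projections to $\LL(\cod m,\dom e)$. By Lemmas~\ref{functors}(b) and~\ref{squares}, we obtain
\begin{gather}
\Lift(hm,Ke)\cong\Ext(eh,Cm)\quad\text{for morphisms }h,\label{adjfibre}\\
hm\text{ factors through }Ke\iff eh\text{ extends along }Cm\quad\text{for cells }h.\label{adjimage}
\end{gather}
The first component of $\eta_m$ is an equivalence $j$ of $\LL$ with
\begin{equation}\label{unit}
m\cong(KCm)j.
\end{equation}
We put $k_A=K(1_A)$ and $c_A=C(1_A)$. The next proof follows the pattern of Proposition~\ref{rigidone}, with $\Ext(f,c_A)$ in the role of $\Theta(f)$.

\begin{proposition}\label{rigidtwo}
Let $(\E,\M)$ be a $(1,1)$-proper factorization system with a biequivalence over $\LL$ as above. Then the members of $\M$ are pseudomonic and those of $\E$ are pseudoepic.
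\end{proposition}

\begin{proof}
Let $f\colon A\to B$ be isomorphic to $me$, with $e\colon A\to Q$ in $\E$ and $m\in\M$. Using Lemma~\ref{orthogonal} and \eqref{adjfibre} alternately, we get
\[\Ext(f,c_A)\cong\Ext(e,c_A)\cong\Lift(e,k_Q)\cong\Lift(1_Q,k_Q)\cong\Ext(1_Q,c_Q).\]
If the last set is nonempty, there is an invertible $\rho\colon rc_Q\To1_Q$. Postcomposition with $c_Q$ is then an injection $\Ext(1_Q,c_Q)\to\Ext(c_Q,c_Q)$, because postcomposing with $r$ and transporting along $\rho$ undoes it. Now $C$ is an equivalence $\Sq(1_Q,1_Q)\to\Sq(c_Q,c_Q)$ over $\LL(Q,Q)$. Comparing fibres at $1_Q$ gives $\Ext(c_Q,c_Q)\cong\Lift(1_Q,1_Q)$, which is a singleton. So every set $\Ext(f,c_A)$ has at most one element.

For any $e\in\E$ and $z\colon Z\to\dom e$, we have $\Lift(z,Ke)\cong\Ext(ez,c_Z)$ by \eqref{adjfibre}. Since $Ke$ is faithful, it is therefore pseudomonic. By \eqref{unit}, so is every member of $\M$. The statement on $\E$ is dual.
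\end{proof}

We can now prove \cite[Theorem~3.4]{CJM}. The 2-categories that it characterizes are called \emph{Grandis 2-exact}.

\begin{theorem}\label{main}
For a 2-category $\LL$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\LL$ has a $(1,1)$-proper factorization system $(\E,\M)$ for which the weak 2-fibration $\dom\colon\Esq\to\LL$ and the weak 2-opfibration $\cod\colon\Msq\to\LL$ are biequivalent over $\LL$, by means of normal pseudofunctors $K$ and $C$.
\item[(ii)] $\LL$ has a 2-ideal $\N$ such that:
\begin{enumerate}
\item[(G1)] every morphism has a 2-kernel and a 2-cokernel;
\item[(G2)] $\N$ is closed;
\item[(G3)] every 2-kernel is a 2-kernel of its 2-cokernel, the two structure 2-cells agreeing up to a null isomorphism, and dually;
\item[(G4)] every morphism is isomorphic to a 2-cokernel followed by a 2-kernel.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
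We prove (i)$\To$(ii). By Proposition~\ref{rigidtwo}, the members of $\M$ are pseudomonic and those of $\E$ are pseudoepic. For a cell $x$ from $A$ to $B$, \eqref{adjimage} gives
\[x\text{ factors through }k_B\iff x\text{ extends along }c_A.\]
Call $x$ null when these conditions hold; this definition is self-dual. By Lemma~\ref{functors}(a), the null cells form a subcategory $N(A,B)$ that contains all isomorphisms between its objects. The first condition is stable under precomposition with arbitrary cells, and the second under postcomposition. So $N$ is a sub-2-functor of $\Hom$. It is thus a rigid 2-ideal, whose negligible cells are its null cells, and Proposition~\ref{dictionary} applies.

Since $c_A\in\E$, Lemma~\ref{orthogonal} shows that
\begin{equation}\label{reflect}
mx\text{ is null}\iff x\text{ is null}\qquad\text{for all }m\in\M.
\end{equation}
Let $f\cong me$ with $e\in\E$ and $m\in\M$. For a cell $x$ from $Z$ to $\dom f$, \eqref{reflect} and \eqref{adjimage} give
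\[fx\text{ is null}\iff ex\text{ extends along }c_Z\iff x\text{ factors through }Ke.\]
Hence $Ke$ is a 2-kernel of $f$. Dually, $Cm$ is a 2-cokernel of $f$, and (G1) holds.

Any other 2-kernel of $f$ differs from $Ke$ by an equivalence, so it belongs to $\M$. Then \eqref{reflect}, Proposition~\ref{dictionary}(b) and their duals give (G2). Condition (G3) is Proposition~\ref{dictionary}(c). Finally, every $m\in\M$ is a 2-kernel by \eqref{unit}, since $KCm$ is a 2-kernel of $Cm$. Dually, every $e\in\E$ is a 2-cokernel, and (G4) follows.

We prove (ii)$\To$(i). By Proposition~\ref{rigidone}, $\N$ is rigid, so Proposition~\ref{dictionary} applies again. Let $\M$ be the class of 2-kernels and $\E$ the class of 2-cokernels. By Proposition~\ref{dictionary}(a), their members are respectively pseudomonic and pseudoepic, and the classes have the closure properties required of a factorization system. Factorizations exist by (G4). Let $m$ be a 2-kernel of $g$ and let $e\in\E$. For a cell $t$, closedness gives the middle step of
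\begin{align*}
te\text{ factors through }m&\iff gte\text{ is negligible}\\
&\iff gt\text{ is negligible}\iff t\text{ factors through }m.
\end{align*}
By Lemma~\ref{orthogonal}, $e$ is orthogonal to $m$. So $(\E,\M)$ is a $(1,1)$-proper factorization system.

By Lemma~\ref{squares}, the projections of $\Esq$ and $\Msq$ to $\LL$ are pseudomonic on hom-categories. Therefore, in both 2-categories:
\begin{enumerate}
\item[($\ast$)] parallel squares over the same morphism of $\LL$ are related by a unique invertible 2-cell over the identity, and parallel 2-cells over the same 2-cell of $\LL$ are equal.
\end{enumerate}
Choose a 2-cokernel $Cm$ of each $m\in\M$ and a 2-kernel $Ke$ of each $e\in\E$. Let $m,m'\in\M$, and let $h$ be a cell from $\cod m$ to $\cod m'$. As $m'$ is a 2-kernel of $Cm'$, by Proposition~\ref{dictionary}(c), we have
\[hm\text{ factors through }m'\iff(Cm')hm\text{ is negligible}\iff(Cm')h\text{ extends along }Cm.\]
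By Lemma~\ref{squares}, this says that $\Sq(m,m')$ and $\Sq(Cm,Cm')$ have the same image in $\LL(\cod m,\cod m')$.

For each square $F\colon m\to m'$ we can thus choose a square $CF\colon Cm\to Cm'$ over the same morphism, taking identities to identities. By Lemma~\ref{functors}(a), each 2-cell $F\To F'$ determines a unique 2-cell $CF\To CF'$ over the same 2-cell of $\LL$. The composition constraints $CG\circ CF\cong C(G\circ F)$ are given by ($\ast$). Every axiom of a pseudofunctor equates two parallel 2-cells over the same 2-cell of $\LL$, so it holds by ($\ast$). Hence $C$ is a normal pseudofunctor over $\LL$. Dually, so is $K$.

Both $m$ and $KCm$ are 2-kernels of $Cm$, so each factors through the other. This gives squares $\eta_m\colon m\to KCm$ and $\eta'_m\colon KCm\to m$ over the identity. For $F\colon m\to m'$, the squares $KCF\circ\eta_m$ and $\eta_{m'}\circ F$ lie over the same morphism. So ($\ast$) provides the pseudonaturality constraints of $\eta$ and verifies their axioms, and likewise for $\eta'$. In the same way it provides invertible modifications $\eta'\circ\eta\cong1$ and $\eta\circ\eta'\cong1$ over identities. Thus $\eta\colon\Id\To KC$ is a pseudonatural equivalence over $\LL$, and $\varepsilon\colon CK\To\Id$ is obtained dually.
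\end{proof}

\begin{corollary}\label{redundant}
A 2-ideal satisfying \textup{(G1)}, \textup{(G2)} and \textup{(G4)} is rigid, its 2-kernels are pseudomonic, and its 2-cokernels are pseudoepic. It satisfies \textup{(G3)}, which can therefore be omitted from Theorem~\ref{main}.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{rigidone} and~\ref{dictionary}.
\end{proof}

\section{Comparison with the literature}

In this section we indicate which ingredients of the proof come from earlier work, and we compare rigidity with the assumptions made elsewhere.

\begin{remark}
The constructions in the proof of Theorem~\ref{main} are those of \cite{CJM}, which extend the 1-dimensional theory of \cite{JW16}. There too, null cells are defined through $K(1_B)$, the 2-kernel of $me$ is found to be $Ke$ using the equivalence $\Sq(m,Ke)\simeq\Sq(Cm,e)$, and $(\E,\M)$ is made of the 2-cokernels and the 2-kernels. For categories enriched in pointed groupoids, the adjunction between cokernels and kernels appears in \cite[Section~2.2]{Dup08}. Sets of nullhomotopies acted on by composition are a known device, see for instance \cite{MMV}, and pseudomonic morphisms are standard. The idea that uniqueness of nullhomotopies disposes of compatibility conditions is found in \cite[Section~1]{CJMR} and \cite[Section~2]{CMV}.

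The new ingredients are Propositions~\ref{rigidone} and~\ref{rigidtwo}, which derive this uniqueness from the hypotheses of the theorem. They replace the compatibility checks in the original proof. They also let us close the null cells under isomorphism, so that the 2-ideals defined by $K(1_B)$ and by $C(1_A)$ are equal, and \cite[Theorems~2.27 and~2.28]{CJM} on equivalent 2-ideals are no longer needed. Finally, the null 2-cells of the original proof are defined with respect to chosen factorizations of null morphisms through $K(1_B)$. Proposition~\ref{rigidtwo} shows that this choice is immaterial.
\end{remark}

A bizero object is \emph{strong}, in the sense of \cite{CMV}, if there is exactly one 2-cell between any two parallel morphisms that factor through it; the notion used in \cite{CJMR} implies this. In its presence, 2-kernels are fully faithful. The following example shows that this does not follow from Grandis 2-exactness, so that ``pseudomonic'' cannot be strengthened to ``fully faithful'' in Corollary~\ref{redundant}.

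\begin{example}\label{example}
Take the category with a zero object $0$, one further object $X$, and non-identity morphisms $i\colon0\to X$, $p\colon X\to0$ and $ip$. Add a single non-identity 2-cell $\omega\colon ip\To ip$, with $\omega\cdot\omega=\omega$. Let $1_X$ be neutral for horizontal composition, and let all other horizontal composites be identity 2-cells of zero morphisms. The zero morphisms and their identity 2-cells form a rigid 2-ideal in this 2-category. By Proposition~\ref{dictionary}, the 2-kernel of $1_X$ is $i$, its 2-cokernel is $p$, and zero morphisms have identities as 2-kernels and 2-cokernels. Conditions (G1)--(G4) follow at once. But $\omega$ does not factor through $i$, so the 2-kernel $i$ is not fully faithful and the bizero object $0$ is not strong.
\end{example}

\begin{remark}
Proposition~\ref{rigidone} uses closedness in full. It does not extend to the weakly exact 2-categories of \cite[Section~4]{CJM}. These include the 2-category of symmetric categorical groups, in which a zero morphism can have non-identity automorphisms, and hence several nullhomotopies.
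\end{remark}

\begin{thebibliography}{9}

\bibitem{CJM}
E.~Caviglia, Z.~Janelidze and L.~Mesiti, \emph{Fibrational approach to Grandis exactness for 2-categories}, arXiv:2504.01011, 2025.

\bibitem{CJMR}
E.~Caviglia, Z.~Janelidze, L.~Mesiti and \"U.~Reimaa, \emph{Exactness of the 2-categories of abelian and triangulated categories}, arXiv:2609.06278, 2026.

\bibitem{CMV}
E.~Caviglia, L.~Mesiti and T.~Van~der~Linden, \emph{A two-categorical Snake Lemma}, arXiv:2609.06428, 2026.

\bibitem{Dup08}
M.~Dupont, \emph{Abelian categories in dimension 2}, Ph.D. thesis, Universit\'e catholique de Louvain, 2008, arXiv:0809.1760.

\bibitem{DV03}
M.~Dupont and E.~M.~Vitale, \emph{Proper factorization systems in 2-categories}, J. Pure Appl. Algebra \textbf{179} (2003), 65--86.

\bibitem{Gra13}
M.~Grandis, \emph{Homological algebra in strongly non-abelian settings}, World Scientific, Singapore, 2013.

\bibitem{JW16}
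Z.~Janelidze and T.~Weighill, \emph{Duality in non-abelian algebra II. From Isbell bicategories to Grandis exact categories}, J. Homotopy Relat. Struct. \textbf{11} (2016), 553--570.

\bibitem{MMV}
S.~Mantovani, M.~Messora and E.~M.~Vitale, \emph{Homotopy torsion theories}, arXiv:2308.16843, 2023.

\bibitem{Nak08}
H.~Nakaoka, \emph{Cohomology theory in 2-categories}, arXiv:0811.2627, 2008.

\end{thebibliography}

\end{document}
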